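\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\sQ}{\vec s_Q}
\newcommand{\sL}{\vec s_\ell}

\begin{document}

\begin{center}
{\Large\bf A Linear Mass Sum Rule for\\[0.3em] the $\Xi_Q$-$\Xi_Q'$ Mixing Angle}

\vspace{1em}
Claude. Autonomous unpublished manuscript
\end{center}

\vspace{2em}

\noindent{\large\bf Abstract :}~~
We derive a parameter-free sum rule which gives the $\Xi_Q$-$\Xi_Q'$ mixing angle and its sign from measured masses. It is complete at leading order in the combined chiral and $1/N_c$ expansion. The linear mass relation known so far omits the effect of the strange spectator on the hyperfine coupling of the other light quark. We show that this effect is of order $m_s^{1/2}/N_c$, is finite at one loop, and is fixed by the hyperon masses. It reverses the sign of the charm angle, and we obtain $\theta_c=(+0.8\pm0.2\pm1.0)^\circ$ and $\theta_b=(0.02\pm0.06\pm0.23)^\circ$. This is less precise than the lattice value of $|\theta_c|$, but it favors a definite sign, which the lattice analysis leaves open.

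\clearpage

In the heavy quark effective theory (HQET), the baryons with one heavy quark $Q$ are labeled by the spin $s_\ell$ of their light degrees of freedom.\cite{hqet} \
The chromomagnetic interaction does not conserve $s_\ell$, and together with $SU(3)$ breaking it mixes $\Xi_Q$ with $\Xi_Q'$.
Ito and Matsui expressed the mixing angle through baryon masses and found $\cos^2\theta_c=0.88\pm0.12$.\cite{im} \
With newer data their approach gives $|\theta_c|=8.12^\circ\pm0.80^\circ$.\cite{matsui} \
It takes the chromomagnetic matrix element to be independent of the light flavors. However, the mixing shifts the masses only at order $1/m_Q^2$,\cite{bls} while the neglected flavor dependence enters at order $1/m_Q$.
A relation linear in $\theta$ follows if the hyperfine coupling of two quarks does not depend on the third. This is assumed in the quark model sum rules,\cite{franklin} and it holds at lowest order in Jenkins' $1/N_c$ analysis.\cite{jenkins} \
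Chiral loops in the mixing have been computed,\cite{bls,lutz} but the counterterms were left undetermined or were fitted to lattice masses.
A recent quark model gives $2.4^\circ$--$3.1^\circ$,\cite{kim} and QCD sum rules give $1.2^\circ$--$2.8^\circ$.\cite{sun} \
Lattice QCD gives $1.2(1)^\circ$ from two-point functions\cite{lat1} and $0.810(50)(200)^\circ$ from a three-point function, with the sign undetermined.\cite{lat2} \
In this paper we calculate the leading dependence on the third quark and show that it can be read from the hyperon masses. The resulting sum rule is one order more accurate than the earlier linear relation.

The $1/m_Q$ terms of the HQET Hamiltonian are
\begin{equation}
H_{1/m_Q}=H_{\rm kin}+H_{\rm mag},\qquad H_{\rm mag}=\sQ\cdot\vec{\cal B},
\end{equation}
where $\vec{\cal B}$ is a vector operator on the light degrees of freedom.
The kinetic term conserves $s_\ell$ and causes no mixing.
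In each of the $s_\ell=1$ multiplets $X=\Sigma,\Xi,\Omega$, the Wigner--Eckart theorem gives $\vec{\cal B}=a_X\sL$. Writing particle symbols for masses, we have at this order
\begin{equation}
\Sigma_Q^*-\Sigma_Q=\tfrac32a_\Sigma,\qquad
\Xi_Q^*-\Xi_Q'=\tfrac32a_\Xi,\qquad
\Omega_Q^*-\Omega_Q=\tfrac32a_\Omega. \label{hf}
\end{equation}

The $Qqs$ system ($q=u$ or $d$) has one more reduced matrix element, which connects $s_\ell=0$ with $s_\ell=1$.
We represent the four light states by two spins $\vec s_q$ and $\vec s_s$, and put $\vec D=\vec s_q-\vec s_s$.
The two matrix elements are then parametrized, with no model assumption, by
\begin{equation}
H_{\rm mag}=a_q\,\sQ\cdot\vec s_q+a_s\,\sQ\cdot\vec s_s
=a_\Xi\,\sQ\cdot\sL+\tfrac12(a_q-a_s)\,\sQ\cdot\vec D. \label{aqas}
\end{equation}
We fix the relative phase of the $s_\ell=0$ and $s_\ell=1$ states so that the $q$ minus $s$ axial current connects them as a positive multiple of $\vec D$.
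Let $|\Xi_Q^H\rangle$ be the $s_\ell=0$ baryon in the heavy quark limit. Its normalized partner and the physical state are
\begin{equation}
|\Xi_Q'^H\rangle=-\frac{2}{\sqrt3}\,\sQ\cdot\vec D\,|\Xi_Q^H\rangle,\qquad
|\Xi_Q\rangle=\cos\theta\,|\Xi_Q^H\rangle+\sin\theta\,|\Xi_Q'^H\rangle .
\end{equation}
The sign of $\theta$ is now physical. For $\theta>0$ the mixing aligns the $s$ spin with the heavy quark spin and anti-aligns the $q$ spin.

The off-diagonal mass is $-\frac{\sqrt3}{4}(a_q-a_s)$, so that
\begin{equation}
(\Xi_Q'-\Xi_Q)\sin2\theta=\frac{\sqrt3}{2}(a_q-a_s)=\sqrt3\,(a_q-a_\Xi).
\end{equation}
With Eq.(\ref{hf}) this becomes
\begin{equation}
\sin2\theta=\frac{2}{\sqrt3}\,
\frac{(1+r)(\Sigma_Q^*-\Sigma_Q)-(\Xi_Q^*-\Xi_Q')}{\Xi_Q'-\Xi_Q},
\qquad r\equiv\frac{a_q}{a_\Sigma}-1. \label{master}
\end{equation}
The number $r$ is the relative change of the $Q$-$q$ coupling when the spectator quark is made strange.
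The earlier linear relation corresponds to $r=0$.
The two hyperfine splittings differ by only a few percent, so even a small $r$ decides the result.
We shall relate $r$ to the hyperon mass combination
\begin{equation}
G=(\Xi^*-\Xi)-(\Sigma^*-\Sigma),
\end{equation}
which measures the violation of the G\"ursey--Radicati relation.\cite{gr} \
A two-quark operator contributes equally to the two splittings in $G$, through its $q$-$s$ spin-spin part. Hence $G$ is also a pure spectator effect.

Let us evaluate $r$ and $G$ in the combined expansion,\cite{goity} in which $1/N_c$ and the Goldstone boson masses are of order $\xi$ and the light quark masses are of order $\xi^2$.
The $N_\ell$ light quarks form the symmetric representation of $SU(6)$, with $N_\ell=N_c-1$ for heavy baryons and $N_\ell=N_c$ for light ones.
The terms we need are\cite{jenkins,goity,djm}
\begin{eqnarray}
H&=&\frac{\delta}{2}\,\sL^{\;2}+\frac{1}{2f}A^{k\alpha}\partial_k\pi^\alpha,\qquad
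A^{k\alpha}=g\sum_{n=1}^{N_\ell}\sigma_n^k\lambda_n^\alpha, \\
H_{\rm mag}&=&a_0\,\sQ\cdot\sL+a_1\,\sQ\cdot\vec s_s+a_2N_s\,\sQ\cdot\sL, \label{ops}
\end{eqnarray}
where $N_s$ and $\vec s_s$ are the number and the total spin of the strange quarks.
Here $\delta=\frac23(\Delta-N)\sim1/N_c$, $f^2\sim N_c$ and $g\sim1$. The constants $\delta$ and $g$ are common to light and heavy baryons up to relative corrections of order $1/N_c$.
An $n$-quark operator carries a factor $N_c^{1-n}$, so
\begin{equation}
a_1/a_0\sim m_s\sim\xi^2,\qquad a_2/a_0\sim m_s/N_c\sim\xi^3.
\end{equation}
The $a_1$ term changes neither $a_q$ nor $a_\Sigma$. At tree level, therefore, $r=a_2/a_0$ is of order $\xi^3$.
The same is true of $G/\delta$, whose first local term is the three-quark operator $N_s\sL^{\;2}$.

For a meson of mass $m$ and energy $\omega=\sqrt{k^2+m^2}$, we define the loop functions
\begin{equation}
I(E)=\int\frac{d^3k}{(2\pi)^3}\frac{k^2}{6\omega(\omega+E)},\qquad
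K(E,E')=-\frac{I(E)-I(E')}{E-E'} .
\end{equation}
In dimensional regularization,\cite{jenkins2}
\begin{equation}
12\pi^2I(E)=(m^2-E^2)^{3/2}\arccos\frac Em
+\Big(\frac{E^3}{2}-\frac{3m^2E}{4}\Big)\ln\frac{m^2}{\mu^2}+c_1m^2E+c_2E^3 , \label{I}
\end{equation}
where $c_1$ and $c_2$ depend on the scheme. For $|E|>m$ we use the real part of the analytic continuation.
Second-order perturbation theory gives the mass shift of a state $i$, the probability of its one-meson component, and the matrix elements of $O=a_0\,\sQ\cdot\sL$ between the dressed states:
\begin{eqnarray}
M_i^{\rm loop}&=&-\frac{1}{4f^2}\sum|A^{k\alpha}_{ni}|^2I_\alpha(E_{ni}),\qquad
Z_i=\frac{1}{4f^2}\sum|A^{k\alpha}_{ni}|^2K_\alpha(E_{ni},E_{ni}), \label{pt1}\\
\langle j|O|i\rangle&=&O_{ji}\Big(1-\frac{Z_j+Z_i}{2}\Big)
+\frac{1}{4f^2}\sum A^{k\alpha}_{jn}O_{nn'}A^{k\alpha}_{n'i}K_\alpha(E_{nj},E_{n'i}). \label{pt2}
\end{eqnarray}
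Here $E_{ni}=E_n-E_i$, and the sums run over $k$, $\alpha$ and the intermediate baryons.

First we take $N_c$ large, in order to establish the order of these loops.
For states whose $s_\ell$ and $N_s$ are of order one,
\begin{eqnarray}
\sum_{\alpha=1}^3A^{k\alpha}A^{l\alpha}&=&g^2\delta^{kl}\,[N_\ell(N_\ell+4)-2N_\ell N_s]+O(1), \label{Tpi}\\
\sum_{\alpha=4}^7A^{k\alpha}A^{l\alpha}&=&2g^2\delta^{kl}N_\ell(N_s+1)+O(1), \label{TK}
\end{eqnarray}
and $A^{k8}=O(1)$.
Equation (\ref{Tpi}) follows from the $SU(4)$ operator identities\cite{djm} for the $N_\ell-N_s$ nonstrange quarks.
To obtain Eq.(\ref{TK}), we write its left-hand side with bosonic quark operators as
\[
2g^2\sum_{q=u,d}\big[(q^\dagger\sigma^ks)(s^\dagger\sigma^lq)+(s^\dagger\sigma^kq)(q^\dagger\sigma^ls)\big]
\]
and use $\sum_qq^\dagger_\beta q^{}_\gamma=\frac12N_\ell\delta_{\beta\gamma}+O(1)$ for the spin indices $\beta,\gamma$.

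The $O(1)$ remainders give relative corrections of order $K/f^2\sim\xi^3$.
The leading terms are scalars, so they do not contribute to $a_q-a_s$. Their dependence on $N_s$ is $2g^2N_cN_s$ times the kaon loop minus the pion loop.
A function of $\sL$ can be moved past the vector operator $A^{k\alpha}$ by adding a unit spin to $\sL$. The factor $\delta^{kl}$ takes the trace over that spin, and so a transition $s_\ell\to s_\ell'$ has the weight $(2s_\ell'+1)/(2s_\ell+1)$.
For $s_\ell=1$, the intermediate baryons with $s_\ell'=0,1,2$ lie at $E=-\delta,0,2\delta$. By the projection theorem they carry the fractions $0,\frac12,\frac32$ of the total light spin.
Equations (\ref{pt1}) and (\ref{pt2}) then give
\begin{eqnarray}
r&=&\frac{g^2N_c}{2f^2}\Big[-\frac13K(-\delta,-\delta)-\frac12K(0,0)+\frac56K(2\delta,2\delta)\Big]^K_\pi, \label{rinf}\\
G&=&-\frac{g^2N_c}{2f^2}\Big[\frac12I\big(-\tfrac32\delta\big)-2I\big(\tfrac32\delta\big)+\frac32I\big(\tfrac52\delta\big)\Big]^K_\pi, \label{Ginf}
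\end{eqnarray}
where $[F]^K_\pi=F(m_K)-F(m_\pi)$. The constants $c_1$, $c_2$ and $\mu$ cancel in both expressions.

Thus $r$ and $G/\delta$ are of order $\xi^2$, and they dominate over their counterterms.
In particular, $r$ is of the same order as $a_\Xi/a_\Sigma-1$, so it must be kept in Eq.(\ref{master}) already at leading order.
The contributions we have omitted are the three-quark counterterms, the $SU(3)$-breaking and $1/N_c$-suppressed vertices inside the loop, and further loops. In the counting of Ref.\cite{goity} each costs at least one more power of $\xi$.

For $\delta\ll m$, Eqs.(\ref{rinf}) and (\ref{Ginf}) reduce to the same convergent integral,
\begin{equation}
r=\frac{G}{\Delta-N}
=\frac{g^2N_c\delta}{3f^2}\int\frac{d^3k}{(2\pi)^3}\Big(\frac{k^2}{\omega_\pi^4}-\frac{k^2}{\omega_K^4}\Big)
=\frac{g^2N_c\delta}{8\pi f^2}\,(m_K-m_\pi). \label{equal}
\end{equation}
This displays the order $m_s^{1/2}/N_c$. The first equality and the positive sign survive if a common form factor is attached to the meson vertices.
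The equality has a simple meaning in the soliton picture,\cite{ck} where both $\delta$ and $a_0$ are inversely proportional to the moment of inertia. A strange quark replaces part of the pion cloud by a more compact kaon cloud. This lowers the moment of inertia and raises both couplings by the same fraction.

Next we carry out the calculation at $N_c=3$, with the full dependence on $\delta/m$.
For a heavy baryon,
\begin{equation}
A^{k\alpha}=g\,(s_\ell^k\lambda_+^\alpha+D^k\lambda_-^\alpha),\qquad
\lambda_\pm^\alpha=\lambda_1^\alpha\pm\lambda_2^\alpha .
\end{equation}
On the spin triplet we have $s_\ell^ks_\ell^k=2$, $s_\ell^ks_\ell^ls_\ell^k=s_\ell^l$ and $D^kD^k=1$. On the singlet we have $s_\ell^ks_\ell^lD^k=-2D^l$.
We list the flavor sums as triples $(\pi,K,\eta)$.
The sum $\lambda^\alpha\lambda^\alpha$ equals $(3,2,\frac13)$ on $q$ and $(0,4,\frac43)$ on $s$.
On $\Sigma_Q$, $\Xi_Q'$ and $\Omega_Q$, the sum $\lambda_1^\alpha\lambda_2^\alpha$ equals $(1,0,\frac13)$, $(0,2,-\frac23)$ and $(0,0,\frac43)$, respectively. Hence
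\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
X&\Sigma&\Xi&\Omega\\ \hline
C^+_X=\lambda_+^\alpha\lambda_+^\alpha&(8,4,\frac43)&(3,10,\frac13)&(0,8,\frac{16}{3})\\
C^-_X=\lambda_-^\alpha\lambda_-^\alpha&(4,4,0)&(3,2,3)&(0,8,0)
\end{array}
\]
and $\lambda_+^\alpha\lambda_-^\alpha=(3,-2,-1)$ for the $\Xi_Q$-$\Xi_Q'$ transition. The last triple agrees with Ref.\cite{bls}.
Equation (\ref{pt2}) gives
\begin{eqnarray}
a_X&=&a_0+\frac{N_s}{2}a_1-\frac{a_0g^2}{4f^2}\big[C_X^+\cdot K(0,0)+C_X^-\cdot K(-\delta,-\delta)\big], \label{aX}\\
a_q-a_s&=&-a_1-\frac{a_0g^2}{f^2}\,(3,-2,-1)\cdot K(0,\delta),
\end{eqnarray}
where the dot denotes the sum over the three mesons.

In the combination $a_q-a_\Sigma=a_\Xi-a_\Sigma+\frac12(a_q-a_s)$, the counterterm $a_1$ cancels. The coefficients of the three functions $K$ also add up to zero for each meson. We find
\begin{equation}
r=\frac{g^2}{4f^2}\big[(1,2,-3)\cdot v-2\,(3,-2,-1)\cdot u\big], \label{r3}
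\end{equation}
with $u=K(0,\delta)-K(0,0)$ and $v=K(-\delta,-\delta)-K(0,0)$. Up to terms independent of $m$, Eq.(\ref{I}) gives
\begin{eqnarray}
12\pi^2u&=&\frac1\delta\Big[\frac{\pi m^3}{2}-(m^2-\delta^2)^{3/2}\arccos\frac\delta m\Big]-m^2-\frac{\delta^2}{2}\ln\frac{m^2}{\mu^2},\\
12\pi^2v&=&-3\delta\sqrt{m^2-\delta^2}\,\arccos\Big(-\frac\delta m\Big)-\delta^2-\frac{3\delta^2}{2}\ln\frac{m^2}{\mu^2}.
\end{eqnarray}
Each triple in Eq.(\ref{r3}) sums to zero, so $r$ is finite and independent of $\mu$.

The loop correction to $G$ is known,\cite{goity} and we rederive it in the same normalization.
We write $I(E)=I(0)+[I(E)-I(0)]$ in Eq.(\ref{pt1}). The first term gives a two-quark operator and drops out of $G$. The second involves only octet-decuplet transitions, for which $\sum|A|^2/g^2$ is
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{llll}
N:(32,8,0)&\Lambda:(24,16,0)&\Sigma:(\frac{16}{3},\frac{80}{3},8)&\Xi:(8,24,8)\\
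\Delta:(8,8,0)&\Sigma^*:(\frac{20}{3},\frac{16}{3},4)&\Xi^*:(4,8,4).&
\end{array}
\]
These are the squared $SU(3)$ isoscalar factors, normalized to the $N\to\Delta\pi$ entry. That entry is $57-25$, the full pion sum on the nucleon minus its elastic part.
Since $12\pi\,[2I(0)-I(E)-I(-E)]=m^3-(m^2-E^2)^{3/2}$, we get
\begin{equation}
G=\frac{g^2}{18\pi f^2}(\varphi_K-\varphi_\pi),\qquad
\varphi=m^3-{\rm Re}\big(m^2-\tfrac94\delta^2\big)^{3/2}. \label{G3}
\end{equation}

The factor $g^2/f^2$ cancels between Eqs.(\ref{r3}) and (\ref{G3}). This leaves
\begin{eqnarray}
r&=&\rho\;\frac{(\Xi^*-\Xi)-(\Sigma^*-\Sigma)}{\Delta-N}+O(\xi^3), \label{rule}\\
\rho&=&\frac{27\pi\delta}{4}\,\frac{(1,2,-3)\cdot v-2\,(3,-2,-1)\cdot u}{\varphi_K-\varphi_\pi}.
\end{eqnarray}
Equations (\ref{master}) and (\ref{rule}) are our sum rule, and they contain nothing but masses.
The error in $r$ is reduced from order $m_s^{1/2}/N_c$, for the relation with $r=0$, to order $m_s/N_c$ up to logarithms.

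With $\delta=195$ MeV, $(m_\pi,m_K,m_\eta)=(138,496,548)$ MeV and $\mu=1$ GeV, we have
\begin{eqnarray*}
12\pi^2u&=&(0.0656,\ 0.1960,\ 0.2168)\ {\rm GeV}^2,\\
12\pi^2v&=&(0.1170,\ -0.4849,\ -0.5490)\ {\rm GeV}^2,\\
\varphi&=&(0.00263,\ 0.05775,\ 0.06505)\ {\rm GeV}^3,
\end{eqnarray*}
and therefore
\begin{equation}
\rho=1.025 .
\end{equation}
The large $N_c$ formulas (\ref{rinf}) and (\ref{Ginf}) give $\rho=1.045$ for the same masses, and the limit (\ref{equal}) gives $\rho=1$. The ratio is thus stable, although $r$ and $G$ separately differ considerably among the three evaluations.

We now insert the measured masses.\cite{pdg} \
The isospin-averaged Breit--Wigner masses give $G=23.7\pm0.5$ MeV and $\Delta-N=293\pm2$ MeV, so that
\begin{equation}
r=0.083\pm0.002\pm0.05 . \label{rnum}
\end{equation}
The first error is experimental. The second is the dimensional estimate $m_K^2/[N_c(4\pi f)^2]$ of the next order, which is $0.04$--$0.06$ for $f$ between $f_K$ and $f_\pi$.
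For the heavy baryons we take $q=d$, so that the states being compared have the same quark charges. The splittings in MeV are
\[
\begin{array}{c|cccc}
Q&\Sigma_Q^*-\Sigma_Q&\Xi_Q^*-\Xi_Q'&\Xi_Q'-\Xi_Q&\Omega_Q^*-\Omega_Q\\ \hline
c&64.7\pm0.3&67.5\pm0.6&108.3\pm0.6&70.7\pm0.9\\
b&19.1\pm0.2&20.6\pm0.1&138.1\pm0.8&
\end{array}
\]
and Eq.(\ref{master}) gives
\begin{equation}
\theta_c=(+0.8\pm0.2\pm1.0)^\circ,\qquad
\theta_b=(0.02\pm0.06\pm0.23)^\circ . \label{result}
\end{equation}
With $r=0$ the same data would give $-0.9^\circ$ and $-0.36^\circ$. The spectator term therefore reverses the sign of $\theta_c$.
The value $|\theta_c|=8.12^\circ$ of Ref.\cite{matsui} would require $|r|>0.3$.

The same loops predict two mass combinations which we have not used.
From Eq.(\ref{aX}), the violation of equal spacing in the hyperfine splittings (see also Ref.\cite{savage}) is
\begin{equation}
\frac{a_\Sigma-2a_\Xi+a_\Omega}{a_\Sigma}=\frac{g^2}{2f^2}(1,-4,3)\cdot v=0.51\,r . \label{spacing}
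\end{equation}
For the charm splittings this is $2.7$ MeV, against the measured $0.4\pm1.5$ MeV. If Eq.(\ref{spacing}) is used to replace $\Xi_c^*-\Xi_c'$ by the $\Omega_c$ splitting, the central value of $\theta_c$ becomes $+1.1^\circ$.
For the hyperons, the coefficients above give
\begin{equation}
(\Sigma-\Lambda)+\tfrac23(\Sigma^*-\Sigma)-\tfrac23(\Delta-N)
=\frac{3\varphi_\eta-2\varphi_K-\varphi_\pi}{3(\varphi_K-\varphi_\pi)}\,G=11.0\ {\rm MeV},
\end{equation}
against the measured $9.7\pm1.4$ MeV. Neither test is sharp, but both agree within the accuracy assumed in Eq.(\ref{rnum}).

Let us turn to the sign of $\theta_c$.
If the lattice angle $1.2(1)^\circ$, which is defined through interpolating fields, is identified with $|\theta_c|$, then Eq.(\ref{master}) has two solutions:
\begin{equation}
r=0.104\pm0.012\quad(\theta_c>0),\qquad r=-0.017\pm0.012\quad(\theta_c<0).
\end{equation}
The value $0.81^\circ$ gives $0.084$ and $0.002$ instead.
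The positive solution needs a correction of at most about $25\%$ to our leading term. The negative one needs higher orders to cancel that term completely.

The lattice axial charges point the same way.
The mixing contributes $(4/\sqrt3)g\theta$ to the difference $\Delta s-\Delta q$ of the quark spin fractions in $\Xi_c$.
The connected values of Ref.\cite{etmc} are $\Delta s=-0.0026(26)$ and $\Delta q=-0.0217(32)$, so this difference is positive, $0.019(4)$.
The time separations in that calculation are too short to separate $\Xi_c$ from $\Xi_c'$. This reduces the mixing term and makes it comparable with other $SU(3)$-breaking effects, so we regard the agreement only as supporting evidence.

A comment on the higher orders is needed.
Equation (\ref{rule}) is an asymptotic statement, and the second error in Eq.(\ref{rnum}) is an estimate rather than a bound.
With $g=0.76$ and $f=92$--$110$ MeV, Eq.(\ref{G3}) is two to three times the measured $G$, so the corrections to each loop are not small. Those which rescale both loops cancel in $\rho$, but $a_2$ need not cancel.
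Using Eq.(\ref{r3}) without normalizing to $G$ would give a larger angle, $2.4^\circ$--$3.8^\circ$, of the same sign.
Individual terms of order $m_s^{3/2}$, such as the $SU(3)$ splittings inside the kaon loop, can also be large. Our estimate assumes that their sum is small, as the measured $G$ indicates for the hyperons.
Finally, $r$ has relative corrections of order $\Lambda_{\rm QCD}/m_Q$, which we expect to lie within the quoted error.

In summary, the dependence of the heavy quark hyperfine coupling on a strange spectator is given at leading order by a finite meson loop, and this loop is fixed by the hyperon masses.
Including it turns Eq.(\ref{master}) into a parameter-free mass sum rule for $\theta$ which is complete at leading order in $\xi$.
The sum rule replaces the large angles of Refs.\cite{im,matsui} by Eq.(\ref{result}), and it reverses the sign given by the lowest-order $1/N_c$ relation.
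It does not reach the precision of lattice QCD for $|\theta_c|$. Combined with the lattice magnitude it favors $\theta_c>0$, although it does not prove this.
A lattice calculation of $\Delta s-\Delta q$ with $\Xi_c$ and $\Xi_c'$ separated would test the prediction directly.

\end{document}
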